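\documentclass[12pt]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\newtheorem{question}[thm]{Question}

\DeclareMathOperator\SL{SL}
\DeclareMathOperator\rk{rk}
\DeclareMathOperator\cw{cw}
\newcommand{\ffi}{\mathbb F}
\newcommand{\nat}{\mathbb N}
\newcommand{\calk}{\mathcal K}
\newcommand{\calf}{\mathcal F}

\begin{document}

\title[Commutator width of exotic groups]{Independent subfields of separably closed fields and the commutator width of simple groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every positive integer, and also infinity, is the commutator width of a simple linear group, and that the group can be chosen with stable theory. In particular, a stable simple group may have elementary extensions which are not even perfect.

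The field theory comes first (\S\ 2): a separably closed field remains stable when two linearly disjoint subfields containing the $p$-th powers are named. The later sections carry this over to Timmesfeld's exotic forms of $\SL_2$, following the method of Chatzidakis and Cherlin.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to find simple groups which are linear and stable, but in which commutators are scarce. The \emph{commutator width} $\cw(G)$ of a perfect group $G$ is the least $n$ such that every element of $G$ is a product of $n$ commutators, or $\infty$ if there is no such $n$. The finite simple groups have width $1$, as do the simple algebraic groups over algebraically closed fields. Simple groups of infinite width exist, but the known ones are of a quite different nature. Two questions arise.
\begin{enumerate}
\item[(A)] Must a simple \emph{linear} group have finite commutator width? Which widths occur?
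\item[(B)] Must a simple \emph{stable} group have finite commutator width? Does it remain simple in elementary extensions?
\end{enumerate}
We answer both. We do not know where they were first asked, and we know of no earlier answer to either.

The method comes from Chatzidakis and Cherlin \cite{CC}, who do not take up these questions. They show that a separably closed field $K$ stays stable when one names certain subfields and subspaces lying between $K^p$ and $K$, and they pass from such structures to simple groups through the Bruhat decomposition. Their main obstacle is the torus of Timmesfeld's group $\SL_2(L)$. It is given only by generators, and so need not be definable. Here that obstacle is put to use, in two steps:
\begin{enumerate}
\item[(a)] Show that if the torus is generated slowly, then commutators generate the group slowly.
\item[(b)] Find a stable structure in which the torus is generated slowly and is nevertheless definable.
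\end{enumerate}
Step (a) is a matrix computation, and it already settles (A). Step (b) requires a configuration of subfields not covered by \cite{CC}.

The paper is arranged as follows. The model theory of fields is in \S\ \ref{Sec:Fields}. In \S\ \ref{Sec:Rank1} we recall Timmesfeld's groups and make the basic computations. The finite widths are obtained in \S\ \ref{Sec:Finite}, and the stable group of infinite width in \S\ \ref{Sec:Infinite}. A reader interested only in (A) may confine attention to \S\S\ \ref{Sec:Rank1} and \ref{Sec:Finite}. The rest of this introduction gives some background and the precise statements.

\subsection{Commutators in simple groups}

Ore's conjecture, that every element of a nonabelian finite simple group is a commutator, was proved in \cite{LOST}. The corresponding statement for simple algebraic groups over algebraically closed fields is due to Ree \cite{Re}. Ellers and Gordeev \cite{EG} treat the Chevalley groups over all but a few small fields. Their argument rests on the Gauss decomposition, and one might expect it to apply to any simple group with a similar BN-pair. Part of it does survive in our setting, as Lemma \ref{Lem:Comm}.

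In the other direction, Barge and Ghys \cite{BG} found simple groups of surface diffeomorphisms of infinite commutator width. Muranov \cite{Mu} constructed finitely generated simple groups of infinite width, and others whose width is finite but exceeds a given bound. Caprace and Fujiwara \cite{CF} gave finitely presented examples of infinite width. None of these groups is linear. The finitely generated ones are excluded by Malcev's theorem on residual finiteness, and the diffeomorphism groups by the chain condition on centralizers.

On the model theoretic side, the indecomposability theorem of Zilber, as extended by Berline and Lascar \cite{BL}, shows that a nonabelian simple \emph{superstable} group is simple in every elementary extension. By compactness its commutator width is then finite. Question (B) asks whether stability is enough.

\subsection{The torus}

Let $K$ have characteristic $2$, and let $L$ be a vector space over $K^2$ with $K^2\le L\le K$. The group $\SL_2(L)$ is generated by the elementary matrices with coefficients in $L$. Its torus is parametrized by the multiplicative group $T(L)$ generated by the nonzero elements of $L$.

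Every element of $\SL_2(L)$ is a diagonal matrix times three elementary matrices. In a commutator the diagonal factors cancel, so a commutator is a product of twelve elementary matrices. On the other hand, a diagonal matrix may need a great many elementary factors. This is the whole of step (a).

For step (b), the natural way to make $T(L)$ definable is to bound the number of factors, as is done in \cite[\S\ 4]{CC}. That would make the commutator width finite. We arrange instead that $T(L)$ is all of $K^\times$, although no bound on the number of factors exists. We take $L=k_1+k_2$, where $k_1,k_2$ are subfields with $K=k_1\otimes_{K^2}k_2$. The number of factors is then bounded below in terms of tensor rank. The use of tensor rank to bound commutator length goes back at least to Cassidy's nilpotent example \cite{Ca}.

\subsection{Main results}

The field theoretic result is valid in any positive characteristic.

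\medskip\noindent
\textbf{Theorem \ref{Thm:Stable}.}
{\em Let $K$ be a separably closed field of characteristic $p$, and let $k_1,k_2$ be subfields containing $K^p$, of infinite degree over $K^p$ and linearly disjoint over $K^p$. Then $(K;k_1,k_2)$ is stable, and the stated properties axiomatize its theory.}

\medskip
Now let $K$ be the separable closure of $\ffi_2(x_i,y_i: i\ge 1)$, where the $x_i$ and $y_i$ are indeterminates.

\medskip\noindent
\textbf{Corollary \ref{Cor:All}.}
{\em For each $n\in\{1,2,3,\dots,\infty\}$ there is a stable simple subgroup of $\SL_2(K)$ whose commutator width is exactly $n$.}

\medskip
For the group of infinite width we can say more.

\medskip\noindent
\textbf{Theorems \ref{Thm:Infinite} and \ref{Thm:Words}.}
{\em There is a stable simple group $G\le \SL_2(K)$ with the following properties.
\begin{enumerate}
\item Some elementary extension of $G$ has a simple commutator subgroup, with infinite elementary abelian quotient.
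\item A nontrivial word has finite width in $G$ if and only if one of its exponent sums is odd.
\item No finite union of conjugacy classes generates $G$ in a bounded number of steps.
\end{enumerate}}

\section{Separably closed fields with two independent subfields}
\label{Sec:Fields}

\subsection*{Results}

Fix a prime $p$. Let $\Sigma_p$ be the theory of the structures $\calk=(K;k_1,k_2)$ in which
\begin{enumerate}
\item $K$ is a separably closed field of characteristic $p$;
\item $k_1$ and $k_2$ are subfields containing $K^p$, each of infinite degree over $K^p$;
\item $k_1$ and $k_2$ are linearly disjoint over $K^p$.
\end{enumerate}
In any model we write $R=k_1k_2$ for the compositum. There are models with $R=K$: take for $K$ the separable closure of $\ffi_p(x_i,y_i:i\ge1)$, with
\[k_1=K^p(x_i:i\ge1),\qquad k_2=K^p(y_i:i\ge1).\]
We call this the \emph{standard model}.

\begin{thm}\label{Thm:Stable}
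The theory $\Sigma_p$ is complete and stable.
\end{thm}

\begin{thm}\label{Thm:Torus}
In any model of $\Sigma_2$, the nonzero elements of $k_1+k_2$ generate the multiplicative group $R^\times$.
\end{thm}

The proof of Theorem \ref{Thm:Stable} follows that of \cite[Theorem 2.1]{CC}, which deals with chains of subfields by matching suitably chosen $p$-bases. The new feature is the field $R$. It is only an increasing union of definable sets, and in saturated models it is a proper subfield of $K$.

\subsection*{Algebraic preliminaries}

\begin{notation}
Multiplication identifies $k_1\otimes_{K^p}k_2$ with $R$. For $x\in R$, the \emph{rank} $\rk(x)$ is the least $n$ such that
\[x=u_1v_1+\dots+u_nv_n\qquad\text{with } u_i\in k_1,\ v_i\in k_2.\]
The elements of rank at most $n$ form a definable set, and
\[\rk(x+y)\le \rk(x)+\rk(y),\qquad \rk(xy)\le\rk(x)\rk(y).\]
If the $u_i$ are linearly independent over $K^p$, and so are the $v_i$, then the sum displayed has rank exactly $n$. Hence \emph{the rank is unbounded on $R$}.
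\end{notation}

A \emph{monomial} in a set $B$ will have all exponents less than $p$. If $B$ is a $p$-basis of $K$, each $a\in K$ is uniquely a finite sum $\sum_m \lambda_m^p\,m$ over monomials $m$ in $B$. We call the $\lambda_m$ the \emph{coordinates} of $a$.

\begin{rem}\label{Rem:Standard}
We use the following standard facts. For (1) see \cite[Ch.\ V, \S\S\ 13, 15]{Bo}, and for (2) see \cite[\S\ 2.2]{BLR}.
\begin{enumerate}
\item Let $A\le K$ have a $p$-basis $C$ which is $p$-independent in $K$. Then $K/A$ is separable. If $D\subseteq K$ is disjoint from $C$ and $C\cup D$ is $p$-independent in $K$, then $D$ is algebraically independent over $A$, and $C\cup D$ is a $p$-basis of $A(D)$.
\item A nonempty smooth variety over a separably closed field has a rational point.
\item Let $A_1/A$ be a separable extension, and let $K'$ be a $\kappa$-saturated separably closed field with $\kappa>|A_1|$. Then every embedding $A\to K'$ extends to $A_1$.
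\end{enumerate}
To obtain (3), note that a finitely generated $A$-subalgebra of $A_1$ has a nonempty smooth locus. By (2) it has an $A$-homomorphism to $K'$, and after localizing we may prescribe finitely many nonzero elements which this homomorphism does not kill. Saturation then gives the embedding.
\end{rem}

\begin{defn}
Let $\calk\models\Sigma_p$. A set $C\subseteq K$, divided into three \emph{parts} $C_1,C_2,C_3$, is \emph{adapted} if
\begin{itemize}
\item for $i=1,2$, the part $C_i$ lies in $k_i$ and is $p$-independent over $K^p$;
\item $C_3$ is $p$-independent over $R$.
\end{itemize}
It is an \emph{adapted basis} if in addition $k_i=K^p(C_i)$ for $i=1,2$, and $K=R(C_3)$.

A \emph{based subfield} is a pair $(A,C)$, where $A$ is a subfield of $K$ and $C$ is an adapted set which is a $p$-basis of $A$.
\end{defn}

Every adapted set extends, part by part, to an adapted basis $B$. By linear disjointness, $B$ is a $p$-basis of $K$. An element of $K$ lies in $k_i$ exactly when its expansion involves only monomials in $B_i$. If $(A,C)$ is a based subfield and $B$ extends $C$, then the expansion of an element of $A$ over $B$ is its expansion over $C$ in $A$. Therefore
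\begin{equation}\label{eq:trace}
A\cap k_i=A^p(C_i)\qquad (i=1,2).
\end{equation}

\begin{lem}\label{Lem:Room}
Let $\calk\models\Sigma_p$ be $\kappa$-saturated, with $\kappa$ uncountable, and let $C$ be adapted with $|C|<\kappa$. Then any one of the three parts of $C$ can be enlarged so that the set remains adapted.
\end{lem}

\begin{proof}
For $i=1,2$ we have $k_i\ne K^p(C_i)$, by saturation and because $[k_i:K^p]$ is infinite.

For the third part we must show that $K\neq R(C_3)$. Given a finite set $D\subseteq C_3$ and $n\in\nat$, let $X_n(D)$ be the set of sums $\sum_m r_mm$, where $m$ runs over the monomials in $D$, and $r_m\in R$ has rank at most $n$. This set is definable over $D$, and $R(C_3)$ is the directed union of the sets $X_n(D)$. The monomials in $D$ are linearly independent over $R$, so $X_n(D)\cap R$ consists of the elements of rank at most $n$. As the rank is unbounded, $X_n(D)\ne K$. By saturation some element of $K$ lies in none of these sets.
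\end{proof}

\begin{lem}\label{Lem:Hull}
Let $(A,C)$ be a based subfield, $B$ an adapted basis extending $C$, and $a\in K$. There is a countable subfield $A_0$ containing $a$ such that $(AA_0,\,C\cup(A_0\cap B))$ is a based subfield.
\end{lem}

\begin{proof}
Take a countable subfield $A_0$ containing $a$ which, with each of its elements, contains the coordinates of that element and the members of $B$ occurring in its expansion. Then $A_0=A_0^p(A_0\cap B)$. Since also $A=A^p(C)$, the set $C\cup (A_0\cap B)$ generates $AA_0$ over $(AA_0)^p$. As a subset of $B$ it is adapted and $p$-independent.
\end{proof}

\subsection*{Proofs}

We prove Theorem \ref{Thm:Stable} in the following more explicit form.

\medskip\noindent
\textbf{Theorem \ref{Thm:Stable}.}
{\em Any isomorphism between based subfields of two models of $\Sigma_p$ which matches the three parts of their bases is an elementary map. The theory $\Sigma_p$ is complete, and is stable in every cardinal $\lambda$ with $\lambda^{\aleph_0}=\lambda$.}

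\begin{proof}
We first note that an adapted set remains adapted in elementary extensions. For the first two parts this is clear. For the third, the statement that the monomials in a given finite set satisfy no nontrivial linear relation with coefficients of rank at most $n$ is first order, for each $n$.

We may therefore work with $\kappa$-saturated models $\calk,\calk'$, where $\kappa$ is uncountable and as large as we like. Let $\calf$ be the family of isomorphisms
\[f:(A,C)\to(A',C')\]
between based subfields of size less than $\kappa$ which match the parts. By \eqref{eq:trace} these maps preserve the predicates $k_1,k_2$. We check that $\calf$ has the back-and-forth property.

Let $f\in\calf$ and $a\in K$. By Lemma \ref{Lem:Hull} there is a based subfield $(A_1,C\cup D)$ containing $A(a)$, with $|A_1|<\kappa$ and with $D$ countable and disjoint from $C$. Applying Lemma \ref{Lem:Room} repeatedly in $\calk'$, we find a set $D'$ disjoint from $C'$ such that $C'\cup D'$ is adapted, together with a bijection $D\to D'$ matching the parts. By Remark \ref{Rem:Standard}(1), $f$ and this bijection define an isomorphism $A(D)\to A'(D')$, and $A_1$ is separable over $A(D)$. By Remark \ref{Rem:Standard}(3) the isomorphism extends to an embedding of $A_1$ in $K'$. The image has the adapted set $C'\cup D'$ as a $p$-basis. So the extended map belongs to $\calf$. The other direction is symmetric.

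Thus all maps in $\calf$ are elementary. Taking $A=A'=\ffi_p$ gives completeness.

Now let $M$ be a model of cardinality $\lambda=\lambda^{\aleph_0}$, and $N$ a $\lambda^+$-saturated elementary extension. Choose an adapted basis $C$ of $M$. Then $(M,C)$ is a based subfield of $N$, and we extend $C$ to an adapted basis $B$ of $N$. For each $a\in N$, take $A_0$ as in Lemma \ref{Lem:Hull}, and enumerate it as a sequence beginning with $a$. Record the following data:
\begin{itemize}
\item the ideal of polynomial relations satisfied by the sequence over $M$;
\item which terms of the sequence lie in $B_1$, in $B_2$, and in $B_3$.
\end{itemize}
If $a$ and $a'$ give the same data, we obtain an isomorphism $MA_0\to MA_0'$ of based subfields which fixes $M$, matches the parts, and sends $a$ to $a'$. So $a$ and $a'$ have the same type over $M$. By Hilbert's basis theorem there are at most $\lambda^{\aleph_0}=\lambda$ possibilities for the data. Hence there are at most $\lambda$ types over $M$.
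\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Torus}]
Put $E=K^2$. This field is isomorphic to $K$, hence separably closed. Let $T\le R^\times$ be the group generated by the nonzero elements of $k_1+k_2$, and let $x\in R^\times$. Choose finite extensions $F_1\le k_1$ and $F_2\le k_2$ of $E$ such that $x$ lies in $F=F_1F_2$. Let $V=F_1+F_2$, and let $u_1,\dots,u_r$ be a basis of $F_1$ over $E$.

Regard $V^r$ and $F$ as affine spaces over $E$, and consider the morphism
\[\Phi:V^r\to F,\qquad \Phi(v_1,\dots,v_r)=v_1\cdots v_r.\]
Its differential at $u=(u_1,\dots,u_r)$ is
\[(v_1,\dots,v_r)\mapsto u_1\cdots u_r\sum_i u_i^{-1}v_i.\]
Since $u_i^{-1}=u_i/u_i^2$ and $u_i^2\in E$, the $u_i^{-1}$ form a basis of $F_1$. As $F_2\le V$, the differential is surjective.

So $\Phi$ is smooth on a Zariski open neighborhood $W$ of $u$, and $\Omega=\Phi(W)$ is open and nonempty. The fiber of $W$ over an $E$-point of $\Omega$ is smooth and nonempty, so it has an $E$-point. Hence every nonzero element of $F$ which lies in $\Omega$ belongs to $T$.

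Multiplication by $x$ is a linear automorphism of $F$, and $E$ is infinite. So there is a nonzero $y\in F$ with both $y$ and $xy$ in $\Omega$. Then $x=(xy)y^{-1}\in T$.
\end{proof}

\section{The groups $\SL_2(L)$ of Timmesfeld}
\label{Sec:Rank1}

Throughout this section $K$ is an imperfect field of characteristic $2$, $E=K^2$, and $L$ is a vector space over $E$ with $E\le L\le K$. We write $L^*=L\setminus\{0\}$. This set is closed under inversion, since $x^{-1}=x/x^2$.

\begin{notation}
For $x\in K$ and $s\in K^\times$ put
\[
a(x)=\begin{pmatrix}1&x\\0&1\end{pmatrix},\quad
b(x)=\begin{pmatrix}1&0\\x&1\end{pmatrix},\quad
h(s)=\begin{pmatrix}s&0\\0&s^{-1}\end{pmatrix},\quad
w(s)=\begin{pmatrix}0&s\\s^{-1}&0\end{pmatrix}.
\]
Then
\begin{gather}
w(s)=a(s)b(s^{-1})a(s),\qquad w(s)w(t)=h(s/t),\qquad h(s)w(1)=w(s),\label{eq:w}\\
h(s)a(x)h(s)^{-1}=a(s^2x),\qquad h(s)b(x)h(s)^{-1}=b(s^{-2}x).\label{eq:h}
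\end{gather}
Let $U=a(L)\cup b(L)$, and let $U^N$ be the set of products of $N$ elements of $U$. The group generated by $U$ is $\SL_2(L)$. Let $T(L)$ be the subgroup of $K^\times$ generated by $L^*$.
\end{notation}

\begin{fact}[Timmesfeld \cite{Ti}; see {\cite[Theorem 4.2]{CC}}]\label{Fact:Bruhat}
The group $\SL_2(L)$ is simple, and its diagonal subgroup is $h(T(L))$. It has the Bruhat decomposition $B\cup Bw(1)B$, where $B=h(T(L))\,a(L)$.
\end{fact}

Moving diagonal factors to the left, we see that the elements of $\SL_2(L)$ are the matrices
\begin{equation}\label{eq:bruhat}
h(s)a(x)\quad\text{and}\quad h(s)a(x)w(1)a(y),\qquad s\in T(L),\ x,y\in L.
\end{equation}
In particular $\SL_2(L)$ is definable in any expansion of the field $K$ in which $L$ and $T(L)$ are definable.

By \eqref{eq:h}, the set $U$ is invariant under conjugation by \emph{all} the matrices $h(s)$ with $s\in K^\times$. Following \cite{CC}, we also consider the group
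\[\hat G(K,L)=h(K^\times)\SL_2(L).\]
It consists of the matrices \eqref{eq:bruhat} with $s\in K^\times$ arbitrary, so it is definable in $(K,L)$. Its commutator subgroup is $\SL_2(L)$, and
\begin{equation}\label{eq:quotient}
\hat G(K,L)/\SL_2(L)\simeq K^\times/T(L).
\end{equation}
Since $a(x)w(1)a(y)=a(x+1)b(1)a(y+1)$, we also have
\begin{equation}\label{eq:three}
\hat G(K,L)=h(K^\times)\,U^3.
\end{equation}

The next two lemmas bound the set of commutators from below and from above. The first uses the device of Ellers and Gordeev \cite{EG}.

\begin{lem}\label{Lem:Comm}
For $x,y,z\in L$, the element $a(x)b(y)a(z)$ is a commutator in $\SL_2(L)$.
\end{lem}

\begin{proof}
After conjugating by $a(z)$ we may suppose that $z=0$. Choose $t\in E\setminus\{0,1\}$ and put $h=h(t)$. For $u\in L$, \eqref{eq:h} gives
\[a(u)\,h\,a(u)=a((1+t^2)u)\,h,\qquad b(u)\,h^{-1}\,b(u)=h^{-1}\,b((1+t^{-2})u).\]
The scalars $1+t^{\pm2}$ are nonzero elements of $E$, and $a(u)$, $b(u)$ are their own inverses. So in $\SL_2(L)$ the element $a(x)h$ is conjugate to $h$, and $h^{-1}b(y)$ is conjugate to $h^{-1}$. Their product $a(x)b(y)$ is therefore a commutator.
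\end{proof}

\begin{lem}\label{Lem:Values}
Every commutator in $\hat G(K,L)$ lies in $U^{12}$. If $v$ is a group word of length $r$ whose exponent sums are all even, then every value of $v$ in $\hat G(K,L)$ lies in $U^{3r+6}$.
\end{lem}

\begin{proof}
Let $v=v(X_1,\dots,X_k)$ be a word of length $r$ with exponent sums $e_1,\dots,e_k$. By \eqref{eq:three}, we may write its arguments as $g_i\in h(s_i)U^3$. Then $g_i^{-1}\in h(s_i)^{-1}U^3$. Moving all the diagonal factors to the left gives
\[v(g_1,\dots,g_k)\in h(s_1^{e_1}\cdots s_k^{e_k})\,U^{3r}.\]
For a commutator, $r=4$ and the $e_i$ are zero. If the $e_i$ are even, then $t=s_1^{e_1}\cdots s_k^{e_k}$ lies in $E^\times\subseteq L^*$, and $h(t)=w(t)w(1)\in U^6$.
\end{proof}

\section{Finite commutator width}
\label{Sec:Finite}

We keep the notation of \S\ \ref{Sec:Rank1}. It would be difficult to compute the width of a given $\SL_2(L)$ exactly. Instead we enlarge $L$ one dimension at a time, and show that the width cannot skip a value.

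\begin{lem}\label{Lem:Step}
Let $L\le L'\le K$ be vector spaces over $E$ with $\dim_E(L'/L)=1$. Then:
\begin{enumerate}
\item Every element of $T(L')$ has the form $se$ with $s\in T(L)$ and $e\in L'^{*}$.
\item $\cw(\SL_2(L'))\le \cw(\SL_2(L))+1$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) An element of $T(L')$ is a product of elements of $L'^*$. Suppose two of the factors, $x$ and $y$, lie outside $L$. There are $\alpha,\beta\in E^\times$ with $z=\alpha x+\beta y\in L$. If $z=0$ then $xy\in E^\times\subseteq L^*$. Otherwise
\[xy=z\cdot\frac{xy}{z},\qquad\text{where}\qquad \frac{xy}{z}=\frac{\alpha x^2}{z^2}\,y+\frac{\beta y^2}{z^2}\,x\in L'.\]
In either case we have reduced the number of factors outside $L$. Continue until at most one remains.

(2) Let $g\in\SL_2(L')$. Apply \eqref{eq:bruhat} to $L'$, and write the diagonal factor as $h(s)h(e)$, with $s$ and $e$ as in (1). By \eqref{eq:w} and \eqref{eq:h}, in the two cases of \eqref{eq:bruhat} we get
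\begin{align*}
h(s)h(e)a(x)&=h(s)w(1)\cdot a(e^{-1})\,b(e)\,a(e^{-1}+x),\\
h(s)h(e)a(x)w(1)a(y)&=h(s)\cdot a(e^2x+e)\,b(e^{-1})\,a(e+y).
\end{align*}
In each line, the factor before the dot lies in $\SL_2(L)$. The factor after it is a commutator in $\SL_2(L')$, by Lemma \ref{Lem:Comm}.
\end{proof}

\begin{thm}\label{Thm:Finite}
Let $K$ be a field of characteristic $2$ containing an infinite $2$-independent sequence $x_1,x_2,\dots$. Put
\[L_m=E+Ex_1+\dots+Ex_m,\qquad L_\infty=\bigcup_m L_m.\]
Then the following hold:
\begin{enumerate}
\item $m/12\le\cw(\SL_2(L_m))\le m+1$, and $\cw(\SL_2(L_\infty))=\infty$.
\item Every positive integer is equal to $\cw(\SL_2(L_m))$ for some finite $m$.
\item If $K$ is separably closed, then $\SL_2(L_m)$ is stable for each finite $m$.
\end{enumerate}
\end{thm}

\begin{proof}
Write $c_m=\cw(\SL_2(L_m))$.

We begin with $\SL_2(L_0)=\SL_2(E)$. A matrix in this group with lower left entry $y\neq0$ has the form $a(x)b(y)a(z)$. Any other nontrivial element is conjugate to such a matrix: conjugate by $w(1)$ if it is not diagonal, and by $b(1)$ if it is. So $c_0=1$ by Lemma \ref{Lem:Comm}. By Lemma \ref{Lem:Step} we have $c_{m+1}\le c_m+1$, which gives the upper bound in (1).

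For the lower bound, let $P_N$ be the span over $E$ of the squarefree monomials in the $x_i$ of degree at most $N$. Since $x_i^2\in E$, we have $L_\infty P_N\subseteq P_{N+1}$. By induction, a product of $N$ elementary matrices with coefficients in $L_\infty$ has its entries in $P_N$. By Lemma \ref{Lem:Values}, a product of $n$ commutators in $\SL_2(L_\infty)$ has its entries in $P_{12n}$. Now $h(x_1\cdots x_m)$ lies in $\SL_2(L_m)$, and by $2$-independence $x_1\cdots x_m\notin P_{m-1}$. So this element is not a product of fewer than $m/12$ commutators, even in $\SL_2(L_\infty)$. This proves (1).

For (2), given $n\ge1$, let $m$ be least with $c_m\ge n$. If $m=0$ then $n=1=c_0$. Otherwise $c_m\le c_{m-1}+1\le n$, so again $c_m=n$.

For (3), the space $L_m$ is definable with parameters in the field $K$. By Lemma \ref{Lem:Step}(1) and induction, $T(L_m)$ is the set of products of $m+1$ elements of $L_m^*$, so it too is definable. Hence $\SL_2(L_m)$ is definable in the pure field $K$, which is stable \cite{Wo}.
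\end{proof}

This answers question (A). It says nothing about the stability of $\SL_2(L_\infty)$, since we have no definition of its torus. For that reason we now change the space $L$.

\section{A stable simple group of infinite width}
\label{Sec:Infinite}

For a model $\calk=(K;k_1,k_2)$ of $\Sigma_2$, we take
\[L=k_1+k_2,\qquad G(\calk)=\hat G(K,L).\]
This group is definable in $\calk$, by a formula which does not depend on $\calk$. By Theorem \ref{Thm:Torus} we have $T(L)=R^\times$, so \eqref{eq:quotient} becomes
\begin{equation}\label{eq:KR}
G(\calk)/\SL_2(L)\simeq K^\times/R^\times.
\end{equation}

\begin{lem}\label{Lem:Rank}
The entries of a matrix in $U^N$ lie in $R$ and have rank at most $3^N$.
\end{lem}

\begin{proof}
The elements of $L$ have rank at most $2$. Multiplication by an element of $U$ either leaves an entry $u$ unchanged, or replaces it by $u+xv$, where $v$ is another entry and $x\in L$. As $\rk(u+xv)\le\rk(u)+2\rk(v)$, the claim follows by induction.
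\end{proof}

From now on $\calk$ is the standard model of $\Sigma_2$, in which $R=K$, and $G=G(\calk)$.

\begin{thm}\label{Thm:Infinite}
The group $G$ is simple and stable, and its commutator width is infinite. It has an elementary extension $G^*$ whose commutator subgroup is simple, and whose abelianization is an infinite elementary abelian $2$-group.
\end{thm}

\begin{proof}
Since $R=K$, \eqref{eq:KR} gives $G=\SL_2(L)$, which is simple by Fact \ref{Fact:Bruhat}. As $G$ is definable in $\calk$, it is stable by Theorem \ref{Thm:Stable}.

By Lemmas \ref{Lem:Values} and \ref{Lem:Rank}, the entries of a product of $n$ commutators have rank at most $3^{12n}$. But $G$ contains $h(s)$ for every $s\in K^\times$, and the rank is unbounded. So $\cw(G)=\infty$.

Let $\calk'=(K';k_1',k_2')$ be an $\aleph_1$-saturated elementary extension of $\calk$, and let $R'=k_1'k_2'$. Then $G^*=G(\calk')$ is an elementary extension of $G$. Its commutator subgroup is the simple group $\SL_2(k_1'+k_2')$, and the quotient is $K'^\times/R'^\times$. This quotient has exponent $2$, since $R'$ contains all squares. By Lemma \ref{Lem:Room} we have $K'\neq R'$. So the quotient is a projective space of positive dimension over the infinite field $R'$, and is infinite.
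\end{proof}

Combining Theorems \ref{Thm:Finite} and \ref{Thm:Infinite}, we obtain:

\begin{cor}\label{Cor:All}
Let $K$ be the separable closure of $\ffi_2(x_i,y_i:i\ge1)$. For each $n\in\{1,2,3,\dots,\infty\}$ there is a stable simple subgroup of $\SL_2(K)$ whose commutator width is exactly $n$.
\end{cor}

The same estimates apply to other words. Recall that a word has \emph{finite width} in a group if every element of the corresponding verbal subgroup is a product of a bounded number of its values and their inverses.

\begin{thm}\label{Thm:Words}
\leavevmode
\begin{enumerate}
\item A nontrivial element $v$ of a free group has finite width in $G$ if and only if one of its exponent sums is odd.
\item If $X\subseteq G$ is finite and $N\in\nat$, then some element of $G$ is not a product of at most $N$ conjugates of elements of $X\cup X^{-1}$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Suppose that some exponent sum $e$ is odd. Setting the other variables equal to $1$ shows that all $e$-th powers are values of $v$. Each element of $U$ is its own $e$-th power. Each $h(s)$ is an $e$-th power in $G$, because $K$ is separably closed. By \eqref{eq:three}, every element of $G$ is a product of four values of $v$.

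Suppose now that all the exponent sums are even. The group $G$ contains $\SL_2(K^2)$, and $\SL_2$ over an infinite field satisfies no nontrivial law. So the verbal subgroup is nontrivial, and by simplicity it is $G$. If $v$ has length $r$, then by Lemma \ref{Lem:Values} its values and their inverses lie in $U^{3r+6}$. By Lemma \ref{Lem:Rank}, no set $U^N$ is all of $G$.

(2) If $g\in h(s)U^3$, then each conjugate of $g$ is the product of $g$ and a commutator, and so lies in $h(s)U^{15}$. Hence the products in question lie in $h(S)U^{15N}$ for some finite set $S\subseteq K^\times$. The entries of these matrices have bounded rank, by Lemma \ref{Lem:Rank}.
\end{proof}

\section{Concluding remarks}

The infinite width of $G$ is not detected by quasimorphisms, unlike that of the groups in \cite{BG} and \cite{CF}. Every square in $G$ lies in $U^{12}$ by Lemma \ref{Lem:Values}, and every element of $U$ is a commutator by Lemma \ref{Lem:Comm}. So the stable commutator length of $G$ vanishes identically.

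For $L$ of finite dimension, the groups $\SL_2(L)$ are closely related to the nonstandard pseudo-reductive groups of rank one in \cite[Ch.\ 9]{CGP}. The torus of those groups is the Zariski closure of the group generated by ratios of nonzero vectors, and the proof of Theorem \ref{Thm:Torus} is in that spirit.

All of our examples depend on characteristic $2$, where the full diagonal group preserves every vector space over $K^2$. We have no results in other characteristics, and none on the rational points of absolutely simple algebraic groups.

\begin{question}
Is there a simple linear group of infinite commutator width in characteristic $0$, or in odd characteristic? If so, can it be stable?
\end{question}

\begin{thebibliography}{LOST}

\bibitem[BG]{BG} J. Barge and \'E. Ghys, Cocycles d'Euler et de Maslov, \emph{Math. Ann.} 294 (1992), 235--265.

\bibitem[BL]{BL} Ch. Berline and D. Lascar, Superstable groups, \emph{Ann. Pure Appl. Logic} 30 (1986), 1--43.

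\bibitem[BLR]{BLR} S. Bosch, W. L\"utkebohmert and M. Raynaud, \emph{N\'eron Models}, Springer, 1990.

\bibitem[Bo]{Bo} N. Bourbaki, \emph{Algebra II, Chapters 4--7}, Springer, 1990.

\bibitem[CF]{CF} P.-E. Caprace and K. Fujiwara, Rank-one isometries of buildings and quasi-morphisms of Kac--Moody groups, \emph{Geom. Funct. Anal.} 19 (2010), 1296--1319.

\bibitem[Ca]{Ca} P. J. Cassidy, Products of commutators are not always commutators: an example, \emph{Amer. Math. Monthly} 86 (1979), 772.

\bibitem[CC]{CC} Z. Chatzidakis and G. Cherlin, Pairs of separably closed fields and exotic groups, arXiv preprint, July 2024.

\bibitem[CGP]{CGP} B. Conrad, O. Gabber and G. Prasad, \emph{Pseudo-reductive Groups}, 2nd ed., Cambridge University Press, 2015.

\bibitem[EG]{EG} E. W. Ellers and N. Gordeev, On the conjectures of J. Thompson and O. Ore, \emph{Trans. Amer. Math. Soc.} 350 (1998), 3657--3671.

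\bibitem[LOST]{LOST} M. W. Liebeck, E. A. O'Brien, A. Shalev and P. H. Tiep, The Ore conjecture, \emph{J. Eur. Math. Soc.} 12 (2010), 939--1008.

\bibitem[Mu]{Mu} A. Muranov, Finitely generated infinite simple groups of infinite commutator width, \emph{Internat. J. Algebra Comput.} 17 (2007), 607--659.

\bibitem[Re]{Re} R. Ree, Commutators in semi-simple algebraic groups, \emph{Proc. Amer. Math. Soc.} 15 (1964), 457--460.

\bibitem[Ti]{Ti} F. G. Timmesfeld, \emph{Abstract Root Subgroups and Simple Groups of Lie-Type}, Birkh\"auser, 2001.

\bibitem[Wo]{Wo} C. Wood, Notes on the stability of separably closed fields, \emph{J. Symbolic Logic} 44 (1979), 412--416.

\end{thebibliography}

\end{document}
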